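# Prescribing chimera patterns from almost every initial state using heterogeneous delays

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations show that heterogeneous delays can place the incoherent region of a chimera state in a ring of chaotic logistic maps. We prove that delays can prescribe the whole spatial profile. For coupling $1/2<\varepsilon\le4/5$, symmetric random delays with a designed bias between even and odd values drive almost every initial history of a large ring to a period-two state with a chosen profile. The incoherent region may be any set of nodes, and neither the size of the scatter nor the longest delay depends on the size of the ring. A second, deterministic design gives locally stable chimeras at every coupling $0<\varepsilon\le1$. We also prove that for $\varepsilon>3/4$ the scatter produced by uniformly random delays disappears in large rings.

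> A chimera state combines order and disorder in one network of identical units. To use such a state, one must decide where the disorder lies and be sure that the network reaches it. Here both tasks are carried out by the transmission delays alone. Widely spread delays suppress the chaos of the units, and the parity of the delays stores the desired pattern.

## I. Introduction

Chimera states were found in rings of phase oscillators [1] and later in rings of maps, where incoherence means that the spatial profile is nowhere smooth on part of the ring [2]. Their position can be steered by feedback or by applied fields [3]. Globally attractive chimeras have been reported in other networks [4].

Ghosh and Jalan [5] proposed to position the incoherent region by giving uniformly random delays to the edges of selected nodes. Their evidence is numerical, for 100 logistic maps of degree 64. They found that control requires strong coupling and fails when too many nodes are delayed. Later numerical work extended the scheme to multiplex networks and solitary states [6]. A different method shifts the time of each node, which converts a stable synchronous orbit into a chosen phase pattern [7]. It requires such an orbit and does not remove competing attractors.

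Here we treat the model of Ref. [5] rigorously. To our knowledge, Theorem 1 is the first proof that delays alone make a prescribed chimera profile attract almost every initial state. Theorem 2 removes the restriction to strong coupling. Neither theorem limits the size or shape of the incoherent region. We build on two known effects: random delays can stabilize the steady state of logistic maps [8], and even and odd delays favor different collective states [9]. The pattern is stored by a local form of Hopfield's outer-product rule [10].

Section II gives the model and the design. Section III states and proves the results, and Sec. IV discusses their scope. Three auxiliary lemmas are proved in Sec. V.

## II. Theoretical model

### A. Dynamics on the ring

Each of $N$ nodes is linked to its $k/2$ nearest neighbors on either side, with $k<N$ even. Let $A$ be the adjacency matrix, $f(x)=4x(1-x)$ and $a=1-\varepsilon$. The model is

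$$x_i(t+1)=af(x_i(t))+\frac{\varepsilon}{k}\sum_jA_{ij}f(x_j(t-D_{ij})).\tag{1}$$

The delays are integers in $[0,\tau]$, and $D$ is symmetric unless stated otherwise. A *history* is a point $(x(-\tau),\dots,x(0))$ of $[0,1]^{N(\tau+1)}$.

Put $v=4x-3\in[-3,1]$, so that the steady state $x=3/4$ becomes $v=0$. Then

$$v(t+1)=aF(v(t))+\varepsilon h(t),\qquad h(t)=\sum_dA_dF(v(t-d)).\tag{2}$$

Here $F(v)=-2v-v^2$, and $A_d$ has entry $1/k$ on the edges of delay $d$ and zero elsewhere.

Functions and products of vectors act componentwise. We write $\langle u,u'\rangle=N^{-1}\sum u_iu_i'$, with norm $\|\cdot\|$, and $|i-j|$ for distance along the ring. We also put $W=(A+I)/(k+1)$. Except in Sec. III C, we fix $L>1$ and assume $N\le Lk$. The symbol $o(1)$ refers to $N\to\infty$, uniformly in $k$, the pattern and the trajectory.

### B. Chimera states and templates

As in Refs. [2,5], a region is *coherent* if differences between its nodes at distance at most $sN$ vanish when $t\to\infty$, $N\to\infty$ and $s\to0$, in that order. It is *incoherent* if neighboring nodes show differences that do not shrink with $N$.

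The desired profile is a *template* $\xi\in[-1,1]^N$. A *block* is an arc of $K=k/2+1$ consecutive nodes. The template is *$\theta$-admissible* if $\sum_{i\in J}\xi_i^2\ge\theta K$ for every block $J$. No smoothness is required. A vector $u$ is *$\Lambda$-regular* if $\|u\|_\infty\le\Lambda$ and

$$|u_i-u_j|\le\Lambda\big(|i-j|/N+|\xi_i-\xi_j|\big).$$

### C. Parity-biased delays

Let $\xi_J$ equal $\xi$ on the block $J$ and zero elsewhere. Let $\Pi_J$ be the orthogonal projection onto $\xi_J$, and put $Q=K^{-1}\sum_J\Pi_J$. Every node lies in $K$ blocks, and every block is a clique. Hence $Q\xi=\xi$, the spectrum of $Q$ lies in $[0,1]$, $|Q_{ij}|\le1/(\theta K)$, and $Q_{ij}=0$ for distinct unlinked nodes.

Let $\sigma=2-1/\varepsilon$, so that $\varepsilon\sigma=1-2a$. Take small $\nu,\gamma>0$ with $(1+\nu)^2\sigma\le\theta$. Put $T=\lceil\gamma^{-2}\rceil$, $p_l=\gamma(1-\gamma)^l$ for $0\le l<T$, and $p_T=(1-\gamma)^T$. Draw the delays independently on the edges, with

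$$\Pr(D_{ij}=2l)=\tfrac12p_l(1+\omega_{ij}),\qquad\Pr(D_{ij}=2l+1)=\tfrac12p_l(1-\omega_{ij}),\tag{3}$$

where $\omega_{ij}=\frac12(1+\nu)\sigma(k+1)Q_{ij}\in[-1,1]$.

Finally, reset to $\tau=2T+2$ the delays of the edges $\{1,2\},\{3,4\},\dots$ if $N$ is even, and of all edges $\{i,i+1\}$ if $N$ is odd. This makes $A_\tau$ invertible. Up to absolute row sums $O(1/k)$, the means of $A_{2l}$ and $A_{2l+1}$ are the nonnegative matrices

$$\bar A_{2l},\ \bar A_{2l+1}=\tfrac12p_l\big(W\pm\tfrac12(1+\nu)\sigma Q\big).$$

We set $\bar A_\tau=0$.

## III. Results

### A. Engineered chimeras from almost every history

**Theorem 1.** *Fix $1/2<\varepsilon\le4/5$, $\theta\in(2-1/\varepsilon,1]$, $L>1$ and $\delta\in(0,1)$. There are $\nu,\gamma,r_0,C>0$, independent of $N$, $k$ and the $\theta$-admissible template $\xi$, such that the design of Sec. II C has the following property with probability $1-o(1)$.*

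*For Lebesgue-almost every history, the solution of Eq. (1) converges to an orbit $x^*$ of period two. For some $r$ with $|r|\ge r_0$, and for all $i,j,t$,*

$$\big|x_i^*(t)-\tfrac34-(-1)^tr\,\xi_i\big|\le\delta|r|,\tag{4}$$

$$|x_i^*(t)-x_j^*(t)|\le C\big(|i-j|/N+|\xi_i-\xi_j|\big)+o(1).\tag{5}$$

To make an arbitrary set $S$ incoherent, take $\theta=0.81$, $\delta=1/4$ and $\xi_i=1$ outside $S$. Along each arc of $S$, alternate the signs, beginning with a minus, and choose any magnitudes in $[0.9,1]$. By Eq. (5) the complement of $S$ is coherent. By Eq. (4) every node of $S$ differs from a neighbor by more than $r_0$ at every time.

One may instead fill $S$ with independent samples from any law on $[-1,1]$ whose second moment exceeds $\theta$. By Hoeffding's inequality this template is admissible with probability $1-o(1)$. The range of Theorem 1 contains the couplings $0.61$ and $0.77$ used in Ref. [5].

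### B. Why the template is reached

We need three lemmas. Let $\bar h(t)=\sum_d\bar A_dF(v(t-d))$ denote the mean input.

**Lemma 1.** *Fix $\tau$ and let the delays be independent. Let $\bar A_d$ be symmetric nonnegative matrices with sum $W$, such that $\bar A_d-\mathbb EA_d$ has absolute row sums $O(1/k)$. With probability $1-o(1)$ the following hold.*

*(a) Every $A_d-\bar A_d$ has operator norm $o(1)$.*

*(b) Suppose that, for all large $t$ along a trajectory, $\bar h(t)$ is $\Lambda$-regular and the maps $y\mapsto aF(y)+\varepsilon\bar h_i(t)$ preserve an interval $I_0\subset[-3,1]$. Suppose also that $a|F'|\le q<1$ on $I_0$, and that any $\ell$ consecutive maps send $[-3,1]$ into $I_0$, where $\Lambda,q,\ell$ are fixed. Then, for large $t$, $\|h-\bar h\|_\infty=o(1)$, and $v(t)$ is within $o(1)$ in maximum norm of a $C(\Lambda,q)$-regular vector with entries in $I_0$.*

**Lemma 2.** *For large $N$, the spectrum of $W$ lies in $[-0.23,1]$, and $\langle u,(I-Q)u\rangle\ge c\|u\|^2$ for $u\perp\xi$. For every $u$, the vectors $Wu$ and $Qu$ are $C\|u\|_\infty$-regular and have maximum norm at most $C\|u\|$. Also $\|Qu\|_\infty\le\|u\|_\infty/\sqrt\theta$. The constants $c,C>0$ depend only on $\theta$ and $L$.*

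**Lemma 3.** *Let $1/2<\varepsilon<1$ and $\Phi(y)=aF(aF(y)+\varepsilon h^+)+\varepsilon h^-$. For each $\eta>0$ there is $n_0$ such that*

$$\frac1{n_0}\sum_{n<n_0}|\Phi^{n+1}(y)-\Phi^n(y)|^2\le\eta^2$$

*whenever $y,h^\pm\in[-3,1]$ and $|h^+-h^-|\le2\sqrt\sigma$.*

**Proof of Theorem 1.** Fix a delay matrix for which Lemma 1 holds. Constants $c,C$ and those in $O(\cdot)$ depend only on $\varepsilon,\theta,L$. Vector errors are measured in $\|\cdot\|$ unless stated otherwise. Parameters are chosen in the order $\rho,\rho_1,\eta,n_0,\nu,\gamma,N$, each sufficiently small (large for $n_0$ and $N$) given the earlier ones. Estimates along a trajectory hold after a transient.

*Step 1. Slow variables.* Write $v(2n)=\mu-\beta$ and $v(2n+1)=\mu+\beta$, and define

$$\begin{aligned}M(n)&=\tfrac12[F(v(2n))+F(v(2n+1))]=-2\mu-\mu^2-\beta^2,\\B(n)&=\tfrac14[F(v(2n))-F(v(2n+1))]=(1+\mu)\beta.\end{aligned}\tag{6}$$

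Starting from zero, let

$$m(n+1)=m+\gamma(WM-m),\qquad b(n+1)=b+\gamma\big((1+\nu)QB-b\big).\tag{7}$$

These recursions sum the past with the geometric weights of Eq. (3). Truncating the sum at $T$, or shifting it by one term, changes it by $O(\gamma)$. For $t=2n,2n+1$ we therefore have $\bar h(t)=m(n)+(-1)^t\sigma b(n)+O(\gamma)$ in maximum norm. By Lemma 1(a),

$$v(t+1)=aF(v(t))+\varepsilon m(n)+(-1)^t(1-2a)b(n)+O(\gamma).\tag{8}$$

The entries of $m\pm\sigma b$ are convex combinations of numbers in $[-3,1]$. Since $\|B\|_\infty\le1$, Lemma 2 gives $\|\sigma b\|_\infty\le\sqrt\sigma$.

Put $\Delta(n)=v(2n+2)-v(2n)$. During $n_0$ steps, $m$ and $b$ change by $O(n_0\gamma)$. Applying Lemma 3 at each node with frozen inputs shows that

$$\text{the mean of }\|\Delta\|\text{ over any }n_0\text{ consecutive steps is at most }2\eta.\tag{9}$$

Adding and subtracting Eq. (8) at $t=2n$ and $2n+1$ gives, with errors $O(\|\Delta\|+\gamma)$,

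$$\mu\simeq aM+(1-a)m,\qquad\beta\simeq2aB+(1-2a)b.\tag{10}$$

*Step 2. The ring stays away from $x=0$.* Each $x_i(t)$ is a nonzero polynomial in the history. So for almost every history no coordinate ever vanishes, and we assume this.

Let $z(n)=\langle1,m+3\rangle$ and $z_0=(1-2a)/(2L)$. The vector $m+3$ is $W$ applied to a nonnegative vector, so its entries are at most $Lz$. Hence $\bar h+3\le2Lz+O(\gamma)$.

Suppose $z(n)\le z_0$. Since $x(t+1)\le a+\varepsilon(h+3)/4$ and $\|h-\bar h\|=o(1)$, all but $o(N)$ nodes have $x_i\le1/2$ at times $2n$ and $2n+1$. At these nodes $f(x_i)\ge2x_i$.

This cannot hold for all large $n$. If it did, and $\zeta>0$ were the least coordinate in the last $\tau+1$ states, every new coordinate would be at least $2\varepsilon(1-o(1))\zeta$. As $2\varepsilon>1$, the minimum would grow without bound.

When $z(n)\le z_0$, the bound $4x(t)\ge\varepsilon(h(t-1)+3)$ also gives $\langle1,M+3\rangle\ge2\varepsilon z-C\gamma$. Therefore

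$$z(n+1)-z(n)\ge\gamma\big[(2\varepsilon-1)z-C\gamma\big].$$

Thus $z$ exceeds $z_0$ at some late time, increases whenever it is in $[z_0/2,z_0]$, and moves in steps $O(\gamma)$. It follows that $z\ge z_0/2$ for all large $n$.

*Step 3. A Lyapunov function.* We use quadratic storage functions in the sense of Willems [11]. For $0<s<1$ and $y=su+(1-s)w$,

$$[2s+(1-2s)\lambda]\,y(u-w)-w(\lambda u-w)=s[s+(1-s)\lambda](u-w)^2+(1-\lambda)y^2.$$

Both sides are affine in $\lambda$, and they agree at $\lambda=0$ and $1$. If $\lambda\le1$ and $s+(1-s)\lambda\ge c>0$, the first bracket is positive and bounded away from zero.

Let $X$ be symmetric with such eigenvalues, and put $R=(1-s)[2sI+(1-2s)X]^{-1}$. Diagonalizing $X$ and using $u-y=(1-s)(u-w)$, we get for vectors

$$\langle Rw,Xu-w\rangle\le\langle y,u-y\rangle-c\|u-w\|^2.\tag{11}$$

Let $R_1$ correspond to $(s,X)=(a,W)$. This is allowed because $a-0.23\varepsilon>0$ for $\varepsilon\le4/5$. Let $R_2$ correspond to $(2a,Q)$, and define

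$$V=\tfrac12\langle m,R_1m\rangle+\tfrac12\langle b,R_2b\rangle.$$

This is comparable to $\|m\|^2+\|b\|^2$. The key fact is that the mixed cubic terms cancel. By Eq. (6),

$$\mu(M-\mu)+\beta(B-\beta)=-\mu^2(3+\mu)\le0.$$

Equations (7), (10) and (11) now give

$$V(n+1)-V(n)\le\gamma\big[-\mathcal D+C(\|\Delta\|+\nu+\gamma)\big],\tag{12}$$

where $\mathcal D=\langle\mu^2,3+\mu\rangle+c\|M-m\|^2$.

Suppose $\mathcal D+\|\Delta\|+\gamma$ is small. Then $M$ and $\mu$ are close to $m$, so $\langle m^2,3+m\rangle$ is small. As $|m_i-m_j|\le C|i-j|/N$, the vector $m$ is uniformly close either to $0$ or to $-3$. Step 2 excludes $-3$. Then $\mu$ and $M$ are small, Eq. (6) makes $\beta$ and $B$ small, and Eq. (10) makes $b$ small.

Hence there is $c_1=c_1(\rho_1)>0$ such that $V\ge\rho_1$ implies $\mathcal D+\|\Delta\|+\gamma\ge c_1$. By Eqs. (9) and (12), $V$ falls by at least $n_0\gamma c_1/2$ over any $n_0$ consecutive steps spent above $\rho_1$. Over any $n_0$ steps it changes by $O(n_0\gamma)$. Therefore $\limsup V\le2\rho_1$.

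*Step 4. Control of every node.* The map $aF$ is affinely conjugate to the logistic map with parameter $2+2a<3$. The basin of its fixed point $0$ is $(-2-1/a,1/a)$, so it attracts $[-3,1]$ uniformly. By Eq. (8) and Step 3, $\limsup\|v\|$ is as small as we wish when $\rho_1$ and $\gamma$ are small.

Lemma 2 and Eq. (7) then make $m$, $b$ and $\bar h$ small in maximum norm. Moreover $\bar h$ is $C$-regular. Lemma 1(b) applies with $I_0=[-\rho/2,\rho/2]$ and $q=(1+2a)/2$. It gives, for large $t$,

$$\|v(t)\|_\infty\le\rho,\qquad\|h(t)-\bar h(t)\|_\infty=o(1),\tag{13}$$

and it gives Eq. (5) for any limiting orbit.

*Step 5. One mode dominates.* Consider sequences $u\not\equiv0$ and $g$ with

$$u(t+1)=ag(t)+\varepsilon\sum_dA_dg(t-d),\qquad|g_i+2u_i|\le2\rho|u_i|.$$

Let $M',B',m',b'$ obey the definitions in Eqs. (6) and (7) with $g$ in place of $F(v)$, and with any initial values of $m',b'$. Write $b'=\alpha\xi+b_\perp$ with $b_\perp\perp\xi$. For a small constant $\kappa>0$, put $q_0=1-\kappa\gamma$ and

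$$U(n)=\max_{0\le j\le n}q_0^{\,n-j}\max\{\|u(2j)\|,\|u(2j+1)\|\}.$$

We claim that, for large $n$ and $t=2n,2n+1$,

$$\begin{aligned}\|u(t)+(-1)^t\alpha(n)\xi\|&\le C(\rho+\gamma)U(n),\\|\alpha(n+1)-(1+\gamma\nu)\alpha(n)|&\le C\gamma(\rho+\gamma)U(n).\end{aligned}\tag{14}$$

We use one elementary fact. If $0\le y(n+1)\le qy(n)+\omega U(n)$ with $0\le q<q_0$ and $\omega>0$, then $y(n)\le2\omega U(n)/(q_0-q)$ for large $n$. This follows by summation, since $U(j)\le q_0^{j-n}U(n)$ and $q^n/U(n)\to0$.

With $q=1-\gamma$, the fact gives $m',b'=O(U)$. The derivation of Eq. (8) can now be repeated with errors proportional to $U$. The truncated tail is $O\big(((1-\gamma)/q_0)^TU\big)=O(\gamma U)$, and the error from Lemma 1(a) is $o(1)\,q_0^{-T}U$. Writing $\mathcal E=(\rho+\gamma)U$, we obtain

$$u(t+1)=-2au(t)+\varepsilon m'+(-1)^t(1-2a)b'+O(\mathcal E).$$

Since $2a<1$ and $m',b'$ change by $O(\gamma U)$ per step, the same fact yields

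$$u(t)=\frac{\varepsilon m'}{1+2a}-(-1)^tb'+O(\mathcal E).$$

Thus $M'=-2\varepsilon m'/(1+2a)+O(\mathcal E)$ and $B'=b'+O(\mathcal E)$. Equation (7) becomes

$$\begin{aligned}m'(n+1)&=m'-\gamma\Big(I+\frac{2\varepsilon}{1+2a}W\Big)m'+O(\gamma\mathcal E),\\b'(n+1)&=b'-\gamma\big(I-(1+\nu)Q\big)b'+O(\gamma\mathcal E).\end{aligned}$$

By Lemma 2, we can choose $\kappa$ so that these linear maps contract $m'$ and $b_\perp$ by the factor $1-2\kappa\gamma$. Hence $m',b_\perp=O(\mathcal E)$. Together with $Q\xi=\xi$ and $\|\xi\|^2\ge\theta$, this proves Eq. (14).

*Step 6. Convergence.* Move the time origin by an even amount so that Eq. (13) holds from time zero. Apply Step 5 to

$$u(t)=v(t+2)-v(t),\qquad g(t)=F(v(t+2))-F(v(t)),\qquad b'(n)=b(n+1)-b(n).$$

If $u\equiv0$, or if $q_0^{-n}U(n)$ is bounded, then $u$ is summable.

Otherwise there are arbitrarily large $n$ for which the maximum defining $U(n)$ is attained at $j=n$. At such $n$, Eq. (14) gives $U(n)\le2|\alpha(n)|$. This inequality persists. Indeed, it implies $|\alpha(n+1)-\alpha(n)|\le\kappa\gamma|\alpha(n)|$, so $\alpha$ keeps its sign and $|\alpha(n+1)|\ge q_0|\alpha(n)|$. Either $U(n+1)=q_0U(n)$, or its maximum is attained at $j=n+1$. In both cases $U(n+1)\le2|\alpha(n+1)|$.

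The partial sums of $\alpha$ telescope and are bounded. Since $\alpha$ eventually has one sign, $\sum U(n)<\infty$. Thus $u$ is always summable, and $v$ converges to a solution $v^*$ with $v^*(t+2)=v^*(t)$.

*Step 7. The limit is almost never the steady state.* The linearization at $v=0$ has a solution $(-\lambda)^tu$ when $\lambda$ is an eigenvalue of the symmetric matrix

$$H(\lambda)=2aI+2\varepsilon\sum_d(-\lambda)^{-d}A_d.$$

By Lemma 1(a), $H(1)=2aI+(1+\nu)(1-2a)Q+o(1)$, whose largest eigenvalue exceeds one. Since $H(\lambda)$ is bounded for $\lambda\ge1$, its largest eigenvalue equals $\lambda$ for some $\lambda>1$. So the steady state has an unstable multiplier.

The polynomial map that advances histories has Jacobian determinant $\pm\det(\varepsilon A_\tau)\prod_jF'(v_j(-\tau))$. This is nonzero at $v=0$ and almost everywhere, so preimages of null sets are null.

The center-stable manifold theorem [12] states that the orbits staying near a fixed point of a local diffeomorphism lie on a $C^1$ manifold whose codimension is the number of unstable multipliers. Here that manifold is a null set. Hence $v^*\ne0$ for almost every history.

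*Step 8. Shape and amplitude.* Let $\rho_*=\max_t\|v^*(t)\|_\infty\in(0,\rho]$. Apply Step 5 to $u=v^*$ and $g=F(v^*)$, with $\rho_*$ in place of $\rho$. Use the constant solution $m'=WM'$, $b'=(1+\nu)QB'$ of Eq. (7). Then $U$ and $\alpha$ are constant, and Eq. (14) gives

$$0<U\le2|\alpha|,\qquad\nu\le C(\rho_*+\gamma).$$

Since $\gamma\ll\nu$, we obtain $\rho_*\ge c\nu$.

Equation (14) also gives $M',\,B'-\alpha\xi=O(\rho|\alpha|)$. By Lemma 2, $m'$ and $b'-\alpha\xi$ are $O(\rho|\alpha|)$ in maximum norm. By Eq. (13), Eq. (8) holds for $v^*$ in that norm too. Therefore $y(t)=v^*(t)+(-1)^t\alpha\xi$ satisfies

$$\|y(t+1)+2ay(t)\|_\infty\le C(\rho|\alpha|+\rho\rho_*+\gamma).$$

Take $\gamma\le c\rho\nu$. Then $\|y\|_\infty\le C\rho(|\alpha|+\rho_*)$. It follows that $\rho_*\le2|\alpha|$, and then that $\|y\|_\infty\le\delta|\alpha|$ for small $\rho$. This is Eq. (4), with $r=-\alpha/4$ and $r_0=c\nu/8$. ∎

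### C. Engineered chimeras at every coupling

The next design applies the time shift of Ref. [7] to an orbit that is stable at any prescribed coupling.

**Theorem 2.** *Let $0<\varepsilon\le1$ and $0<\eta_0\le\min\{\varepsilon,1/10\}$, and let the integer $p$ satisfy $1.8^{p-2}\eta_0>1/2$. For all sufficiently large $k$ there is a $p$-periodic sequence $s_t$ with the following properties.*

*(a) $s_1>0.9$, and $s_t<0.55$ for $t\not\equiv1\pmod p$.*

*(b) For every $N>k$ and all phases $\phi_i\in\mathbb Z_p$, there are delays $0\le D_{ij}<p$, not necessarily symmetric, for which $x_i(t)=s_{t+\phi_i}$ is an exponentially stable solution of Eq. (1). The attraction rate and the basin radius in maximum norm are bounded below independently of $N$, $k$ and $\phi$.*

*(c) If $p$ is even and every $\phi_i\in\{0,p/2\}$, the delays can be chosen symmetric.*

Setting $\phi_i=0$ outside $S$ makes the complement of $S$ exactly synchronous. Neighbors with different phases differ by more than $1/3$ in every period.

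**Proof.** We first seek $\eta\in(0,\eta_0)$ and a periodic solution of

$$s_{t+1}=(1-\eta)f(s_t)+\eta f(s_{t-1}).\tag{15}$$

For $(\eta,y)\in[0,\eta_0]\times[0,5/9]$, put $s_1=1-\eta(1-y)$, $f_0=1$ and $f_1=f(s_1)$. Continue by $s_{t+1}=(1-\eta)f_t+\eta f_{t-1}$, where $f_t=f(\min\{s_t,1/2\})$ for $t\ge2$. Then $s_2\ge\eta$, and $s_{t+1}\ge\min\{1.8s_t,0.9\}$ for $t\ge2$.

The function $s_p-1/2$ is therefore positive at $\eta=\eta_0$, and it is negative at $\eta=0$. The function $\min\{f_{p-1},5/9\}-y$ is nonnegative at $y=0$ and nonpositive at $y=5/9$. By the Poincaré–Miranda theorem the two have a common zero.

At this zero, $0<s_t<1/2$ for $2\le t<p$, since otherwise $s_p\ge0.9$. Also $f_{p-1}\le1/[2(1-\eta)]<5/9$, so $y=f(s_{p-1})$ and $s_{p-1}<1/6$. We have thus found a $p$-periodic solution of Eq. (15) with $s_0=1/2$.

The weights $w_t=\min\{s_t,1-s_t\}$ satisfy

$$(1-\eta)|f'(s_t)|w_t+\eta|f'(s_{t-1})|w_{t-1}<w_{t+1}.\tag{16}$$

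For $t\not\equiv0$, this follows from $|f'(s_t)|w_t<f(s_t)$ and $w_{t+1}=s_{t+1}$. For $t\equiv0$ it reads $4w(1-2w)<(1-2w)^2$ with $w=s_{p-1}$, which holds because $w<1/6$.

By Eq. (16) the orbit is linearly attracting. The implicit function theorem continues it to all nearby $\eta$, preserving (a) and Eq. (16) with the same weights. For large $k$ we may thus take $\eta=\varepsilon k'/k$ with $k'$ even.

Mark exactly $k'$ incoming edges at each node, for example those of length at most $k'/2$. Let $\chi_{ij}=1$ on marked edges and $0$ elsewhere, and set

$$D_{ij}\equiv\phi_j-\phi_i+\chi_{ij}\pmod p.\tag{17}$$

Substitution in Eq. (1) gives Eq. (15) at every node. Symmetric marks give (c).

Divide the deviation of $x_i(t)$ from this solution by $w_{t+\phi_i}$. By Eq. (16) and $|f''|=8$, each new weighted deviation is at most $q<1$ times the largest one in the preceding $p$ states, provided these are small. Both $q$ and the required smallness are uniform. This proves (b). ∎

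If only edges touching $S$ are marked, the coherent region contains no delayed edge, as in Ref. [5]. With nonsymmetric delays this can be arranged whenever each node has a fixed positive fraction of its neighbors in $S$, because $\eta_0$ may be arbitrarily small.

**Example.** Take the parameters of Ref. [5], namely $N=100$, $k=64$ and $\varepsilon=0.77$, and let $S$ be half of the ring. Mark the edges that join the two halves and have length between 18 and 32. For each $u=18,\dots,32$, exactly one of $i+u$ and $i+u+50$ lies in the half opposite to $i$. So $k'=15$ and $\eta=0.18046875$.

Equation (15) has the period-two solution given by

$$s_0+s_1=\Sigma=1+\frac1{4(1-2\eta)},\qquad(s_1-s_0)^2=\Sigma\big(\tfrac32-\Sigma\big).$$

Thus $s_0\approx0.5011$ and $s_1\approx0.8901$, with $|f'(s_0)|<0.01$ and $|f'(s_1)|<3.13$. Equation (16) holds with $w_0=3$ and $w_1=1$. Hence Eq. (17) stabilizes any chosen one of the $2^{50}$ two-phase patterns on $S$, using symmetric delays 0 and 1. The other half is exactly synchronous and has no delayed internal edge.

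### D. Uniformly random delays in large rings

The protocol of Ref. [5] behaves differently as the ring grows.

**Theorem 3.** *Fix $3/4<\varepsilon\le1$, $\tau$ and $L$. Give the edges touching a set $S$ independent uniform delays in $\{0,\dots,\tau\}$, and give all other edges delay zero. With probability $1-o(1)$, every history satisfies*

$$\limsup_{t\to\infty}|x_i(t)-x_j(t)|\le C|i-j|/N+o(1)$$

*whenever $i$ and $j$ are both in $S$ or both outside it.*

**Proof.** Let $\xi$ be the indicator of $S$. The law of $D_{ij}$ depends only on $(\xi_i,\xi_j)$. Let $(\bar A_d)_{ij}$ be $W_{ij}$ times the probability of $d$ under that law. Two nodes with equal $\xi$ have mean inputs that differ in at most $2|i-j|$ terms, each of size $O(1/k)$. Hence $\bar h$ is $C$-regular. Apply Lemma 1(b) with $I_0=[-3,1]$ and $q=4a<1$. ∎

The scatter observed at $\varepsilon=0.77$ in Ref. [5] is therefore a finite-size effect. In a large ring the delayed cluster becomes a second coherent region.

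## IV. Conclusion

For $1/2<\varepsilon\le4/5$, symmetric delays make any admissible profile attract almost every history of a large nonlocal ring. In particular, they place the incoherent region on any set of nodes. At every positive coupling they can create a locally stable chimera of large amplitude. A bias in the parity of the delays preserves the incoherence that uniformly random delays lose as the ring grows.

The results have limits. The engineered states are periodic, so their incoherence is spatial, as in the definition of Refs. [2,5]. Theorem 1 draws delays on all edges, and its constants are not explicit. Its amplitude is small and its longest delay is large, although both are independent of $N$. Attraction of almost every history remains open outside $1/2<\varepsilon\le4/5$, and also when the coherent region must be free of delays.

## V. Supplementary material

**Proof of Lemma 1.** Put $X=A_d-\mathbb EA_d$. Only closed walks that use each of their edges at least twice contribute to $\mathbb E\operatorname{tr}X^4$. There are at most $2Nk^2$ of them, so $\mathbb E\operatorname{tr}X^4\le2N/k^2\to0$. Markov's inequality proves (a).

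Divide the nodes into at most $n^2$ cells, with $n=\lceil\log N\rceil$, by cutting the ring and the range of $\xi$ into $n$ equal parts. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ every row sum of every $X$ over a cell is at most $N^{-1/3}$ in modulus. A $\Lambda$-regular vector $u$ varies by $O(\Lambda/n)$ on each cell. Hence

$$\|(A_d-\bar A_d)u\|_\infty=o(1)\,\Lambda\quad\text{for every }\Lambda\text{-regular }u.\tag{18}$$

For (b), let $\tilde v(t+1)=aF(\tilde v(t))+\varepsilon\bar h(t)$, starting at a late time from a constant vector in $I_0$. By contraction, $\tilde v$ stays $C(\Lambda,q)$-regular with entries in $I_0$. Put $e=h-\bar h$. Comparing the two recursions over the last $s\ge\ell$ steps gives

$$|v_i(t)-\tilde v_i(t)|\le4q^{s-\ell}+\sum_{j=1}^s4^j|e_i(t-j)|.\tag{19}$$

Part (a) gives $\|e\|=o(1)$. Letting $s$ grow slowly with $N$ gives $\|v-\tilde v\|=o(1)$.

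The entries of $A_d-\bar A_d$ are $O(1/N)$, so this matrix maps $F(v)-F(\tilde v)$ to a vector of maximum norm $o(1)$. By Eq. (18) it does the same to $F(\tilde v)$. Thus $\|e\|_\infty=o(1)$, and Eq. (19) finishes the proof. ∎

**Proof of Lemma 2.** The eigenvalues of $W$ have the form $\sin((k+1)\varphi)/((k+1)\sin\varphi)$ with $0\le\varphi\le\pi/2$. If $x=(k+1)\varphi\ge10$, their modulus is at most $\pi/20$. Otherwise they approach $\sin x/x>-0.22$ uniformly. The other claims about $W$ follow because it averages over a window of $k+1$ nodes.

Write $\Pi_Ju=c_J\xi_J$, so that $(Qu)_i=\xi_iK^{-1}\sum_{J\ni i}c_J$. The Cauchy–Schwarz inequality gives $|c_J|\le\|u\|_\infty/\sqrt\theta$ and $|c_J|\le C\|u\|$. Moving $i$ by one changes one block in the sum. This proves the bounds on $Qu$ and its regularity.

For the gap, note that

$$G:=u^{\mathsf T}(I-Q)u=K^{-1}\sum_J\sum_{i\in J}(u_i-c_J\xi_i)^2.$$

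Blocks shifted by $s\le\theta K/2$ overlap in a set on which $\sum\xi_i^2\ge\theta K/2$. Comparing $c_J\xi$ and $c_{J+s}\xi$ with $u$ on that set gives $\sum_J(c_J-c_{J+s})^2\le8G/\theta$.

Every shift is a sum of a bounded number of such shifts. Averaging over all shifts gives $\sum_J(c_J-\bar c)^2\le CG$, where $\bar c$ is the mean of the $c_J$. Hence

$$\sum_i(u_i-\bar c\xi_i)^2\le2G+2\sum_J(c_J-\bar c)^2\le CG.$$

For $u\perp\xi$, the left side is at least $\sum u_i^2$. ∎

**Proof of Lemma 3.** In the variable $Y=a(1+y)$, the two maps composing $\Phi$ are $Y\mapsto\Gamma_{1,2}-Y^2$, with $\Gamma_{1,2}=a(1+a+\varepsilon h^\pm)$. Thus

$$\Gamma_{1,2}\le2a<1,\qquad|\Gamma_1-\Gamma_2|\le2a\sqrt{(1-a)(1-2a)}.$$

Suppose $\Phi$ exchanges two distinct points $Y,Y'$, with intermediate images $Z,Z'$. Subtracting the equations gives $(Y+Y')(Z+Z')=-1$. After exchanging the roles of the two maps if necessary, $Z+Z'>0$.

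Then $|Z|,|Z'|\le\Gamma_1$, and $-(Y+Y')=Z^2+Z'^2-2\Gamma_2\le2(\Gamma_1-\Gamma_2)$. Therefore

$$1\le4\Gamma_1(\Gamma_1-\Gamma_2)\le16\sqrt{a(1-a)\cdot a^3(1-2a)}\le16\sqrt{\tfrac14\cdot\tfrac{27}{2048}}<1,$$

a contradiction.

Coppel's theorem [13] states that if a continuous self-map of a compact interval has no orbit of least period two, then all its orbits converge. So $|\Phi(y)-y|^2$ tends to zero along every orbit of the continuous map $(y,h^+,h^-)\mapsto(\Phi(y),h^+,h^-)$ on its compact domain. This function therefore has zero integral for every invariant probability measure.

If its time averages did not tend to zero uniformly, a weak limit of empirical measures would be invariant and have positive integral. ∎

## References

1. Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002); D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).
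2. I. Omelchenko, Y. Maistrenko, P. Hövel, and E. Schöll, Phys. Rev. Lett. **106**, 234102 (2011).
3. C. Bick and E. A. Martens, New J. Phys. **17**, 033030 (2015); P. Mircheski and H. Nakao, arXiv:2611.37137.
4. Y. Zhang, Z. G. Nicolaou, J. D. Hart, R. Roy, and A. E. Motter, arXiv:1911.07871.
5. S. Ghosh and S. Jalan, Chaos **28**, 071103 (2018); arXiv:1807.11818.
6. S. Ghosh, L. Schülen, A. D. Kachhvah, A. Zakharova, and S. Jalan, arXiv:1907.10031; L. Schülen, S. Ghosh, A. D. Kachhvah, A. Zakharova, and S. Jalan, arXiv:1908.01295.
7. O. V. Popovych, S. Yanchuk, and P. A. Tass, Phys. Rev. Lett. **107**, 228102 (2011); M. Kantner, E. Schöll, and S. Yanchuk, Sci. Rep. **5**, 8522 (2015).
8. C. Masoller and A. C. Martí, Phys. Rev. Lett. **94**, 134102 (2005).
9. A. C. Martí, M. Ponce, and C. Masoller, arXiv:nlin/0505046; A. Singh, S. Jalan, and J. Kurths, Phys. Rev. E **87**, 030902(R) (2013); S. Jalan and A. Singh, Phys. Rev. E **90**, 042907 (2014).
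10. J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).
11. J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972).
12. M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987), Theorem III.7.
13. W. A. Coppel, Proc. Cambridge Philos. Soc. **51**, 41 (1955).
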